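\documentclass{article}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\prob{\mathrm{Prob}}
\newcommand\fp{{{\bf F}_p}}
\newcommand\fa{{\cal F}}
\newcommand\fn{{{\cal F}_n}}
\newcommand\snr{S^{\cal F}_{n,r}}
\newcommand\err{Error^{\cal F}_{n,r}}

\newcommand\qed{\begin{flushright} {\bf q.e.d.} \end{flushright} }
\newcommand\prf{\noindent {\bf Proof :}  }

\begin{document}

\title{A short proof of Kraj\'{\i}\v{c}ek's reduction\\
for $AC^0[p]$ Frege systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kraj\'{\i}\v{c}ek reduced size lower bounds for $AC^0[p]$ Frege refutations
of a polynomial system to the hardness of finding, by a search tree, an error
in a map from low degree polynomials to $\fp$. We prove his theorem by a
counting argument that uses only the soundness of the proof system.
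The argument also shows that, for any fixed exponent, the hardness hypothesis
of the theorem fails for all large instances.
\end{abstract}

Super-polynomial lower bounds for constant depth Frege systems go back to
Ajtai \cite{Ajt88}, and his bound for the pigeonhole principle was made
exponential in \cite{KPW,PBI}. Circuits that may also count modulo a prime $p$
were handled by the approximation method of Razborov \cite{Raz87} and
Smolensky \cite{Smo}. Buss et al.\ \cite{BIKPRS} brought that method to the
corresponding proof systems, the $AC^0[p]$ Frege systems, but lower bounds
did not follow.

Kraj\'{\i}\v{c}ek \cite[Thm.~6.1]{Kra15} then reduced such lower bounds to a
statement about search trees. A tree queries a map $B$ that claims to evaluate
low degree polynomials at a solution of an unsolvable system, and it has to name
a local rule that $B$ breaks. The theorem says that if, on some set of maps,
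all shallow trees succeed with only an exponentially small probability, then
refutations of the system are exponentially large. Its proof balances the
refutation, turns it into a strategy in a game with formulas, and simulates that
game by a game with polynomials, using five protocols and the
Razborov--Smolensky approximation.

Later reductions have different hypotheses. The one in \cite{Kra24,Kra26}
concerns linear maps and rests on a simulation from \cite{BIKPRS}, and the one
of Pang \cite[Prop.~8.2]{Pang} starts from the degree of polynomial calculus
refutations. Exponential lower bounds for Tseitin formulas were recently
announced in \cite{Tse26}. We use none of these results.

\bigskip

In this paper we prove the theorem of \cite{Kra15} without looking at the
inferences of the refutation. The axioms used in a refutation of size $s$ are
unsatisfiable, and evaluating them takes $O(s)$ additions and multiplications.
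Every map $B$ must therefore break one of $O(s)$ rules that can be listed in
advance. A tree that asks nothing and names the most frequently broken rule
succeeds with probability $\Omega(1/s)$, and this is all the theorem needs.

The proof is short because the hypothesis of the theorem is much stronger than
it looks. Applied to the whole polynomial system, the same count shows that the
hypothesis fails for every fixed exponent and all large $n$. So the theorem is
true, but it cannot yield a super-polynomial lower bound. We also prove a variant
with a far weaker hypothesis, proposed at the end of \cite{Kra15}, and show that
it has the same limitation.

The ingredients are old. Checking a computation one gate at a time is the
device of Tseitin \cite{Tse68}. The closest earlier step is in the proof of
\cite[Lemma~5.1]{Kra15}, where a player guesses the place at which a long sum
was evaluated wrongly. Our observation is that one such guess, made about the
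axioms, can replace the entire construction. We have not found it in the
literature. For the variant we adapt the Hadamard code verifier of
Arora et al.\ \cite{ALMSS}.

Sections \ref{systems} and \ref{search} contain the definitions.
The theorem is proved in Section \ref{main}. Section \ref{variant} treats the
variant and is not needed for the theorem. For background in proof complexity
see \cite{prf}.

\section{$AC^0[p]$ Frege refutations of polynomial systems}
\label{systems}

Fix a prime $p$. The system $LK(MOD_p)$ of \cite[Sec.~1]{Kra15} is the sequent
calculus for $\neg$ and unbounded $\bigvee$, extended by connectives
$MOD_{p,i}$ and their defining axioms. The formula $MOD_{p,i}(y_1,\dots,y_k)$
is true iff the number of true arguments is $i$ modulo $p$.
The subsystem $LK_d(MOD_p)$ allows only formulas of depth at most $d$.
Size means the number of symbols. All we need to know about the rules and
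axioms is that they are sound.

Let $\fn$, $n \geq 1$, be sets of polynomials over $\fp$ in variables $Var(\fn)$
such that:
\begin{enumerate}
\item all degrees are bounded by a constant $D$,
\item $|\fn|$ and $|Var(\fn)|$ are $n^{O(1)}$,
\item $\fn$ contains $x^2-x$ for every $x \in Var(\fn)$, and its members have no
common zero over $\fp$.
\end{enumerate}
Write $f \in \fn$ as a sum of monomials
\begin{equation}\label{sum}
f\ =\ m_1 + \dots + m_k\ ,
\end{equation}
repeating $c$ times a monomial whose coefficient is $c \in \{1,\dots,p-1\}$.
On $0/1$ assignments the equation $f=0$ is expressed by the formula
$$
\varphi_f\ :=\ MOD_{p,0}(\psi_1,\dots,\psi_k)\ ,
$$
where $\psi_i$ is the conjunction of the variables of $m_i$ (a fixed true formula
if $m_i=1$). A {\bf refutation} of $\fn$ derives the empty sequent from sequents
$\rightarrow \varphi_f$ with $f \in \fn$.

For $\fa \subseteq \fn$ let $\|\fa\|$ be the total size of the formulas
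$\varphi_f$, $f \in \fa$. Conditions 1 and 2 give $\|\fn\| \le n^{O(1)}$.

\section{The search problem}
\label{search}

The definitions in this section are those of \cite[Sec.~6]{Kra15}.
Polynomials are taken modulo all $x^2-x$, which does not change their values on
$0/1$ assignments. Let $\snr$ be the vector space of multi-linear polynomials of
degree at most $r$ in the variables $Var(\fn)$.

The set $\err$ consists of the labels in the left column below. Here
$c \in \fp$, $x \in Var(\fn)$, $g,h \in \snr$, $f \in \fn$, and $u,v$ are monomials.
A label is an {\bf error for} a map $B : \snr \rightarrow \fp$ if the condition
next to it holds.
$$
\begin{array}{ll}
(B1,c) & B(c) \neq c\\
(B1,x) & B(x) \notin \{0,1\}\\
(B2,g,h) \qquad & B(g+h) \neq B(g)+B(h)\\
(B3,u,v) & B(uv) \neq B(u)B(v)\\
(B4,f) & B(f) \neq 0
\end{array}
$$
We shall use $(B3,u,v)$ only when $uv \in \snr$.

An {\bf $\snr$-search tree} $T$ has a polynomial $g \in \snr$ at each inner node,
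with one outgoing edge for each of the $p$ possible values of $g$. Its leaves
carry labels from $\err$. A map $B$ selects at each node the edge for the value
$B(g)$, and $T(B)$ is the label of the leaf it reaches.

\section{From a refutation to a list of errors}
\label{main}

\begin{lemma}\label{list}
Let $r \geq D$ and $s \geq 2$. Assume that $\fa \subseteq \fn$ has no common zero
in $\{0,1\}$ and that $\|\fa\| \le s$. Then there is a set $E \subseteq \err$ of
size at most $4s$ that contains an error for every map
$B : \snr \rightarrow \fp$.
\end{lemma}

\prf

Put $(B1,0)$ and $(B1,1)$ into $E$. For each $f \in \fa$, written as in
(\ref{sum}), add:
\begin{enumerate}
\item[(a)] for each of its monomials $m_i = y_1 \cdots y_\ell$, the labels
$(B1,y_j)$ for $1 \le j \le \ell$ and $(B3,\ y_1\cdots y_{j-1},\ y_j)$ for
$2 \le j \le \ell$,

\item[(b)] the labels $(B2,\ m_1+\dots+m_{i-1},\ m_i)$ for $1 \le i \le k$, the
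empty sum being $0$,

\item[(c)] the label $(B4,f)$.
\end{enumerate}
All polynomials involved have degree at most $D \le r$. Item (a) contributes at
most two labels for each occurrence of a variable in $\varphi_f$. Items (b) and
(c) contribute one label for each $\psi_i$ and one for the outer connective.
Hence $|E| \le 3s+2 \le 4s$.

Suppose that $E$ contains no error for $B$. Then $B(0)=0$, $B(1)=1$, and
$\alpha(y) := B(y)$ is a $0/1$ assignment to the variables of $\fa$.
Take any $f \in \fa$. Induction on $j$ in (a) gives $B(m_i) = m_i(\alpha)$.
Induction on $i$ in (b) then gives $B(f) = f(\alpha)$, and so $f(\alpha)=0$
by (c). Thus $\alpha$ is a common zero of $\fa$, a contradiction.

\qed

The next statement is \cite[Thm.~6.1]{Kra15}, with an explicit constant in place
of the $\Omega$ in its bound $2^{\Omega(r^\epsilon)}$.

\begin{theorem}\label{thm}
Suppose that the sets $\fn$ satisfy conditions 1--3 and that
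$r = r(n) \geq (\log n)^{\omega(1)}$. For each $d \geq 2$ there are
$\epsilon_d > 0$ and $n_d \geq 1$ such that the following is true whenever
$n \geq n_d$, $0 < \epsilon \le \epsilon_d$, and $\Omega$ is a non-empty set of
maps from $\snr$ to $\fp$.
\begin{itemize}
\item[(I)] If all $\snr$-search trees $T$ of depth $r$ satisfy
\begin{equation}\label{key}
\prob_{B \in \Omega}[\,T(B) \mbox{ is not an error for } B\,]\ >\ 1 - 2^{-r^\epsilon}\ ,
\end{equation}
then every $LK_d(MOD_p)$ refutation of $\fn$ has size greater than
$2^{r^\epsilon/3}$.
\end{itemize}
\end{theorem}

\prf

Let $\epsilon_d > 0$ be arbitrary and choose $n_d$ so that $r(n) \geq D$ for
$n \geq n_d$. Take a refutation of size $s$, necessarily $s \geq 2$, and let
$\fa$ be the set of those $f$ for which $\rightarrow \varphi_f$ is among its
initial sequents. Then $\|\fa\| \le s$, and by soundness $\fa$ has no common zero
in $\{0,1\}$.

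By Lemma \ref{list} and the pigeonhole principle, a single label is an error for
at least a $1/(4s)$ fraction of the maps in $\Omega$. Let $T$ be any tree of
depth $r$ with this label at all leaves. For this tree (\ref{key}) gives
$1/(4s) < 2^{-r^\epsilon}$. Hence
$$
s^3\ \geq\ 4s\ >\ 2^{r^\epsilon}\ .
$$

\qed

The depth $d$ and the size of $\epsilon$ played no role, and the proof applies to
any sound system whose refutations display the axioms they use.
If one requires a tree to query the values on which its label depends,
three queries suffice.

\begin{corollary}\label{vac}
Let $\fn$ and $r$ be as in Theorem \ref{thm} and fix $\epsilon>0$. For all large
$n$, no set $\Omega$ satisfies the hypothesis of (I).
\end{corollary}

\prf

Use Lemma \ref{list} with $\fa = \fn$ and $s = \|\fn\|$. As above, the hypothesis
implies $2^{r^\epsilon} < 4\|\fn\| \le n^{O(1)}$. This contradicts
$r \geq (\log n)^{\omega(1)}$ for large $n$.

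\qed

\section{Finding an error with high probability}
\label{variant}

One might hope to get around Corollary \ref{vac} by lowering the probability in
(\ref{key}). The closing discussion of \cite{Kra15} proposes such a variant,
called (I$''$). Its hypothesis asks only that every tree fail with probability
greater than $2^{-r^\epsilon}$, and it allows one additional kind of label.
We prove it using the original labels alone. This gives a stronger statement,
since a hypothesis about all trees includes those that avoid the new labels.

A {\bf random tree} is a probability distribution on $\snr$-search trees.
In the two lemmas below $\fa$ and $s$ are as in Lemma \ref{list}, and $r \geq 2D$.
The first lemma combines the random sums of \cite{ALMSS} with the halving
protocols of \cite[Sec.~4]{Kra15}.

\begin{lemma}\label{lin}
There is a random tree $A$ of depth $O(\log s)$ that, for each linear map
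$L : \snr \rightarrow \fp$, outputs an error for $L$ with probability at least $1/4$.
\end{lemma}

\prf

Let $M$ be the set of all monomials $y_j$ and $y_1 \cdots y_j$ arising in item (a)
of the proof of Lemma \ref{list}. Then $|M| \le 2s$ and $|\fa| \le s$.
On the span of $M$ consider the bilinear form
$$
\beta(g,h)\ :=\ L(gh) - L(g)L(h)\ ,
$$
each value of which costs three queries. Choose subsets $W \subseteq \fa$ and
$U,V \subseteq M$ uniformly and independently, and write $\sum W$ for the sum of
the members of $W$. The tree takes the first of the following cases that applies.
\begin{enumerate}
\item If $L(1) \neq 1$, output $(B1,1)$.

\item If $L(\sum W) \neq 0$, halve $W$ repeatedly. Keep the first half if $L$ is
non-zero on its sum, and the second half otherwise. When only $f$ is left,
output $(B4,f)$.

\item If $\beta(\sum U,\sum V) \neq 0$, halve $U$ and then $V$ in the same way.
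When only $u$ and $v$ are left, output $(B3,u,v)$.
\end{enumerate}
If no case applies, the output is arbitrary. The tree makes $O(\log s)$ queries
whatever the answers are. For a linear $L$, each of the three cases produces an error.

If some elements of $\fp$ are not all zero, a random subset of them has a
non-zero sum with probability at least $1/2$. So if $L(1) \neq 1$, or if $L$ does
not vanish on $\fa$, the tree succeeds with probability at least $1/2$.
Otherwise the error for $L$ in the set $E$ of Lemma \ref{list} is of the form
$(B3,u,v)$ or $(B1,y)$. Accordingly $\beta(u,v) \neq 0$ or
$\beta(y,y) = L(y) - L(y)^2 \neq 0$, so $\beta$ is non-zero somewhere on
$M \times M$. Applying the fact about random subsets to $U$ and then to $V$,
we get $\beta(\sum U,\sum V) \neq 0$ with probability at least $1/4$.

\qed

To pass to arbitrary maps we use the linearity test and the self-correction of
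Blum, Luby and Rubinfeld \cite{BLR}. The construction of $L$ in the next proof
follows Coppersmith's analysis of the test (cf.\ \cite{BCLR}).

\begin{lemma}\label{all}
There is a random tree of depth $O(\log s)$ that, for each map
$B : \snr \rightarrow \fp$, outputs an error for $B$ with probability at least $1/6$.
\end{lemma}

\prf

We may assume that the tree $A$ of Lemma \ref{lin} ends by querying the
polynomials on which its output depends. Choose $g_0,h \in \snr$ uniformly,
independently of each other and of $A$. Run $A$ on $B$. For $g=g_0$, and then for
each query $g$ of $A$, check with three queries whether $(B2,g,h)$ is an error.
If it is, stop and output it. If this never happens, return the output of $A$.

If $(B2,g_0,h)$ is an error with probability at least $1/6$, we are done.
Assume that it is not, and put $\Delta_h(g) := B(g+h)-B(h)$.

\medskip
\noindent
{\bf Claim:} {\em There is a linear map $L$ such that
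$\prob_h[\Delta_h(g) = L(g)] > 2/3$ for every $g \in \snr$.}
\medskip

Fix $g$ and let $h,h'$ be uniform and independent. Both pairs $(g+h,h')$ and
$(g+h',h)$ are uniformly distributed, so with probability greater than $2/3$
$$
B(g+h)+B(h')\ =\ B(g+h+h')\ =\ B(g+h')+B(h)\ ,
$$
and then $\Delta_h(g) = \Delta_{h'}(g)$. Fix an $h'$ for which this probability
over $h$ exceeds $2/3$, and let $L(g) := \Delta_{h'}(g)$. In the identity
$$
\Delta_h(g+g')\ =\ \Delta_h(g) + \Delta_{g+h}(g')
$$
the three terms equal $L(g+g')$, $L(g)$ and $L(g')$ respectively, each with
probability greater than $2/3$. Some $h$ makes all three equalities true.
So $L$ is additive, hence $\fp$-linear, and the claim holds.

\medskip

Now fix any choices of $A$ for which it outputs an error for $L$. Such choices
have probability at least $1/4$. If $B$ agrees with $L$ on all queries of this
run, then $A$ runs identically on $B$ and its output is an error for $B$,
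so our tree succeeds. Otherwise let $g$ be the first query with $B(g) \neq L(g)$.
It does not depend on $h$, and $A$ also asks it when run on $B$. With probability
greater than $2/3$ we have $\Delta_h(g) = L(g) \neq B(g)$, and then our tree stops
with an error at $g$ or earlier. Altogether it succeeds with probability at least
$\frac14 \cdot \frac23 = \frac16$.

\qed

\begin{theorem}\label{strong}
Let $\fn$ satisfy conditions 1--3, let $r \geq 2D$ and $0 < \epsilon \le 1/2$,
and let $\Omega$ be a non-empty set of maps from $\snr$ to $\fp$. If all
$\snr$-search trees $T$ of depth $r$ satisfy
\begin{equation}\label{weak}
\prob_{B \in \Omega}[\,T(B) \mbox{ is not an error for } B\,]\ >\ 2^{-r^\epsilon}\ ,
\end{equation}
then every $LK(MOD_p)$ refutation of $\fn$ has size at least
$2^{\Omega(r^{1-\epsilon})} \geq 2^{\Omega(r^\epsilon)}$.

For $r \geq (\log n)^{\omega(1)}$ and all large $n$, no $\Omega$ and $\epsilon$
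satisfy this hypothesis.
\end{theorem}

\prf

Let $\fa$ and $s$ be as in Lemma \ref{list}. One run of the tree from Lemma
\ref{all}, followed by a check of its output, takes at most $q = O(\log s)$
queries. Make $k := \lfloor r/q \rfloor$ independent runs and output an error if
one was found. This fails on any given $B$ with probability at most $(5/6)^k$.
By averaging, some fixed tree, which we may pad to depth $r$, fails on at most a
$(5/6)^k$ fraction of $\Omega$. Since $(5/6)^4 < 1/2$, inequality (\ref{weak})
gives $k < 4r^\epsilon$. Hence $r/q < 5r^\epsilon$, that is,
$$
\log s\ \geq\ \Omega(r^{1-\epsilon})\ .
$$
For the first assertion take $\fa$ to be the set of axioms used in a refutation
of size $s$. For the second take $\fa = \fn$ and $s = \|\fn\|$, which gives
$r^{1/2} \le O(\log n)$.

\qed

We close by noting what these arguments do not cover. The other variant in
\cite{Kra15}, called (I$'$), quantifies only over the trees generated by the
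construction of that paper. Our trees need not be of that kind, so we neither
reprove (I$'$) nor refute its hypothesis. Corollary \ref{vac} and Theorem
\ref{strong} suggest that some such restriction on the trees is needed if this
search problem is to give lower bounds.

\begin{thebibliography}{99}

\bibitem{Ajt88}
M.~Ajtai, The complexity of the pigeonhole principle, in: {\em Proc.\ 29th IEEE
Symp.\ on Foundations of Computer Science}, (1988), pp.~346--355.

\bibitem{ALMSS}
S.~Arora, C.~Lund, R.~Motwani, M.~Sudan and M.~Szegedy, Proof verification and
the hardness of approximation problems, {\em J.~ACM}, 45(3), (1998), pp.~501--555.

\bibitem{BCLR}
M.~Ben-Or, D.~Coppersmith, M.~Luby and R.~Rubinfeld, Non-abelian homomorphism
testing, and distributions close to their self-convolutions, ECCC report
TR04-052, (2004).

\bibitem{BLR}
M.~Blum, M.~Luby and R.~Rubinfeld, Self-testing/correcting with applications to
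numerical problems, {\em J.~Computer and System Sciences}, 47(3), (1993),
pp.~549--595.

\bibitem{BIKPRS}
S.~R.~Buss, R.~Impagliazzo, J.~Kraj\'{\i}\v{c}ek, P.~Pudl\'ak, A.~A.~Razborov and
J.~Sgall, Proof complexity in algebraic systems and bounded depth Frege systems
with modular counting, {\em Computational Complexity}, 6(3), (1996/97),
pp.~256--298.

\bibitem{Kra15}
J.~Kraj\'{\i}\v{c}ek, A reduction of proof complexity to computational complexity
for $AC^0[p]$ Frege systems, {\em Proc.\ AMS}, 143(11), (2015), pp.~4951--4965.
Our references are to the version arXiv:1311.2501.

\bibitem{prf}
J.~Kraj\'{\i}\v{c}ek, {\em Proof complexity}, Cambridge University Press, (2019).

\bibitem{Kra24}
J.~Kraj\'{\i}\v{c}ek, Extended Nullstellensatz proof systems, {\em Proc.\ AMS},
152, (2024); arXiv:2301.10617.

\bibitem{Kra26}
J.~Kraj\'{\i}\v{c}ek, Pseudo-solutions of polynomial systems and the lower bound
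problem for $AC^0[p]$-Frege systems, preprint, arXiv:2609.35927, (2026).

\bibitem{KPW}
J.~Kraj\'{\i}\v{c}ek, P.~Pudl\'ak and A.~Woods, An exponential lower bound to the
size of bounded depth Frege proofs of the pigeonhole principle,
{\em Random Structures and Algorithms}, 7(1), (1995), pp.~15--39.

\bibitem{Pang}
S.~Pang, A degree--size relation for resolution over polynomials, preprint,
arXiv:2610.00837, (2026).

\bibitem{PBI}
T.~Pitassi, P.~Beame and R.~Impagliazzo, Exponential lower bounds for the
pigeonhole principle, {\em Computational Complexity}, 3, (1993), pp.~97--140.

\bibitem{Raz87}
A.~A.~Razborov, Lower bounds on the size of bounded depth networks over a
complete basis with logical addition, {\em Matem.\ Zametki}, 41(4), (1987),
pp.~598--607.

\bibitem{Smo}
R.~Smolensky, Algebraic methods in the theory of lower bounds for Boolean circuit
complexity, in: {\em Proc.\ 19th ACM Symp.\ on Theory of Computing}, (1987),
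pp.~77--82.

\bibitem{Tse68}
G.~S.~Tseitin, On the complexity of derivation in propositional calculus, in:
{\em Studies in Constructive Mathematics and Mathematical Logic, Part II},
(1968), pp.~115--125.

\bibitem{Tse26}
Exponential lower bounds for $AC^0[p]$-Frege on Tseitin formulas, preprint,
arXiv:2612.22450, (2026).

\end{thebibliography}

\end{document}
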